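\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Isomorphisms of Bergman fans and of arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the isomorphisms between Bergman fans of simple connected matroids in every rank. They are generated by matroid isomorphisms and one kind of involution, which we call a flip. The same holds for isomorphisms between complements of hyperplane arrangements.
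\end{abstract}

\section{Introduction}

The \emph{Bergman fan} $\Sigma_M$ of a matroid $M$ on a set $E$ is a polyhedral fan in $\RR^E/\RR\one$. If $M$ comes from a hyperplane arrangement, then $\Sigma_M$ is the tropicalization of the complement \cite{AK,MS}. One can read off $M$ from $\Sigma_M$ as long as the coordinates are given. However, an isomorphism between two complements need only respect their lattices of units, and may induce a monomial change of coordinates. This leads to a basic problem: \emph{which lattice isomorphisms carry one Bergman fan to another?} It contains the problem of deciding when two complements are isomorphic as varieties.

Two sources of nontrivial isomorphisms are known. Eschenbrenner and Falk \cite{EF} and Falk and Proudfoot \cite{FP} used parallel connections to produce different arrangements with the same complement. Shaw and Werner \cite{SW} introduced \emph{Cremona maps} of Bergman fans, which invert the coordinates of a suitable basis. They proved that Cremona maps and matroid automorphisms generate the automorphism group of the coarse Bergman fan in two cases: for matroids of rank three that are not parallel connections, and for modularly complemented matroids. Earlier results cover projective geometries \cite{RTW} and complete graphs \cite{AP}. To our knowledge, the general problem has remained open in every rank greater than three.

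Like Delucchi and Dlugosch \cite{DD}, who study the Bergman complex of a lattice path matroid, we work from the vertices of the complex, the \emph{flacets} of Feichtner and Sturmfels \cite{FS}, at each of which the matroid splits into a restriction and a contraction. Delucchi and Dlugosch also single out the elements that fail to be vertices, which they call \emph{land necks}. We cut an arbitrary matroid at its necks. In each resulting piece every element is a vertex, so an isomorphism turns elements into flacets. Comparing the two splittings at such a vertex produces a smaller flacet, and this descent drives the proof.

In this paper we solve the problem in all ranks, with no representability assumption. Every isomorphism between Bergman fans of simple connected matroids is a composition of \emph{flips} and a matroid isomorphism. Cremona maps and regluings of parallel connections are special flips. They do not suffice in any rank $r\ge4$.

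The paper is organized as follows. Section \ref{sec:prel} collects basic notions and defines flips. Section \ref{sec:rigid} contains our first main result, Theorem \ref{thm:rigid}, which says that every isomorphism is linear on many circuits. In Section \ref{sec:struct} we deduce the classification (Theorem \ref{thm:main}) by a graph argument in the spirit of Whitney's $2$-isomorphism theorem \cite{Wh}. We close with applications to Cremona maps, lattice path matroids and arrangement complements.

\section{Preliminaries}\label{sec:prel}

\subsection{Matroids}
Our reference is \cite{Ox}. All matroids are loopless. Let $M$ be a matroid of rank $r$ on $E$. We write $M[S]$ for the restriction to $S$, $M/S$ for the contraction, and $\nu(S):=|S|-\rk(S)$ for the \emph{nullity}.

\begin{remark}\label{rem:null}
Nullity is monotone and supermodular. In particular, if $S\cap T$ is independent, then $\nu(S\cup T)\ge\nu(S)+\nu(T)$.
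\end{remark}

\subsection{Bergman fans}
Let $N_E:=\ZZ^E/\ZZ\one$, and let $v_S\in N_E$ be the class of the indicator vector of $S\subseteq E$. We write $v_e$ for $v_{\{e\}}$.

\begin{definition}
The \emph{Bergman fan} $\Sigma_M\subseteq N_E\otimes\RR$ is the set of all $x$ whose upper level sets $\{e:x_e\ge t\}$ are flats. Equivalently, on every circuit the minimum of $x$ is attained at least twice. For simple matroids $M$ on $E$ and $M'$ on $E'$, an \emph{isomorphism} $\varphi:\Sigma_M\to\Sigma_{M'}$ is a lattice isomorphism $N_E\to N_{E'}$ that maps $\Sigma_M$ onto $\Sigma_{M'}$.
\end{definition}

We use the following standard facts \cite{AK,FS,MS}.
\begin{itemize}
\item The fan $\Sigma_M$ spans $N_E\otimes\RR$ if and only if $M$ is simple. Its lineality space is spanned by the vectors $v_K$, where $K$ runs over the components of $M$.
\item Projection to the coordinates in $S$ maps $\Sigma_M$ onto $\Sigma_{M[S]}$. For $x\in\Sigma_M$, the minimum of $x$ over $S$ is attained on every basis of $S$.
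\item If $x\in\Sigma_M$ has upper level sets $\emptyset=F_0\subset\dots\subset F_k=E$, then the tangent cone of $\Sigma_M$ at $x$ is the Bergman fan of $\bigoplus_i M[F_i]/F_{i-1}$.
\end{itemize}

\begin{remark}\label{rem:vertex}
Let $M$ be connected. A \emph{flacet} is a nonempty proper flat $F$ such that $M[F]$ and $M/F$ are connected. We call the vectors $v_F$, for flacets $F$, the \emph{vertices} of $\Sigma_M$. They are exactly the primitive lattice points at which the tangent cone has a one-dimensional lineality space. Hence isomorphisms map vertices to vertices. Modulo $v_F$, the tangent cone at $v_F$ is $\Sigma_{M[F]}\times\Sigma_{M/F}$.

The coarse fan structure is likewise determined by the tangent cones, so our isomorphisms are the isomorphisms of coarse fans of \cite{SW}.
\end{remark}

\subsection{Necks and pieces}

\begin{definition}
An element $p$ of a simple connected matroid $M$ is a \emph{neck} if $M/p$ is disconnected. We call $M$ \emph{prime} if it is simple and connected, has rank at least two, and has no necks.
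\end{definition}

In a prime matroid every element is a flacet. In a simple connected lattice path matroid, the necks are the land necks \cite[Lemma 2.6]{DD}.

\begin{remark}\label{rem:neck}
An element $p$ is a neck if and only if $E=E_1\cup E_2$, where $E_1\cap E_2=\{p\}$, neither set equals $\{p\}$, and $\nu(E_1)+\nu(E_2)\ge\nu(E)$. The inequality is equivalent to $\rk(E_1)+\rk(E_2)=r+1$. In this case $M$ is the parallel connection of the connected matroids $M[E_1]$ and $M[E_2]$ \cite[Section 7.1]{Ox}. Its flats are the sets meeting both $E_i$ in flats, so $\Sigma_M\cong\Sigma_{M[E_1]}\times\Sigma_{M[E_2]}$.
\end{remark}

By repeated cutting, a simple connected matroid is a tree-like parallel connection of prime restrictions, its \emph{pieces}. The pieces of an arbitrary matroid are those of the components of its simplification.

Let $M$ be connected and let $P$ be a piece. For $f\in P$, the \emph{branch} $H_f$ consists of $f$, the elements parallel to $f$, and all elements attached to $P$ through $f$. The branches partition $E$, and
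\begin{equation}\label{eq:branch}
\rk(H_f)+\rk\bigl((E\setminus H_f)\cup\{f\}\bigr)=r+1 .
\end{equation}
Within its linear span, $\Sigma_M$ is the product of the fans $\Sigma_P$ of the pieces. The factor $\Sigma_P$ is embedded by $v_f\mapsto v_{H_f}$. If $M$ is disconnected, the product description holds modulo the lineality space.

\begin{lemma}\label{lem:factor}
An isomorphism between two products of Bergman fans of prime matroids maps factors onto factors.
\end{lemma}

\begin{proof}
Define the vertices of a product by the property in Remark \ref{rem:vertex}. They are the vertices of the factors. In a factor $\Sigma_P$, the vertices $v_f$, $f\in P$, span the lattice and form a minimal linearly dependent set. So the vertex sets of the factors are the connected components of the vector configuration of all vertices. These components are preserved.
\end{proof}

In particular, a simple matroid whose fan is isomorphic to that of a prime matroid is itself prime.

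\subsection{Necklaces and flips}

\begin{definition}\label{def:flip}
Let $M$ be simple and connected. A \emph{necklace} of $M$ consists of a nonempty set $J\subseteq E$ of \emph{joints} and of sets $B_1,\dots,B_m\subseteq E$, the \emph{beads}, such that
\begin{itemize}
\item[(i)] every element outside $J$ lies in exactly one bead;
\item[(ii)] every bead contains one or two joints;
\item[(iii)] $\nu(B_1)+\dots+\nu(B_m)\ge\nu(E)$.
\end{itemize}
The associated \emph{flip} is the involution $\theta$ of $N_E$ given by
\[
(\theta x)_a=-x_a\quad(a\in J),\qquad
(\theta x)_e=x_e-x_a-x_b\quad(e\in B_i\setminus J),
\]
where $B_i\cap J=\{a,b\}$, and $a=b$ is allowed.
\end{definition}

\begin{remark}\label{rem:bead}
Up to adding the same number to all coordinates of a bead, $\theta$ acts on them by interchanging the two joints. The same is true on any pair of joints.

Extend each $B_i\cap J$ to a basis $A_i$ of $B_i$. The set $A:=J\cup\bigcup_iA_i$ spans $M$ and has $|E|-\sum_i\nu(B_i)\le r$ elements. Hence $A$ is a basis, $J$ is independent, and (iii) is an equality.
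\end{remark}

\begin{lemma}\label{lem:flip}
There is a simple connected matroid $M^\theta$ on $E$ with $\theta(\Sigma_M)=\Sigma_{M^\theta}$. The same joints and beads form a necklace of $M^\theta$.
\end{lemma}

\begin{proof}
Recall that the degree of a tropical cycle of dimension $r-1$ is obtained by intersecting it $r-1$ times with the corner locus of $\min_{e\in E}x_e$. Bergman fans, with all weights one, have degree one. Conversely, by a theorem of Fink \cite[Theorem 6.5]{Fi}, every effective tropical fan cycle of degree one is the Bergman fan of a loopless matroid.

Put $Y:=\theta(\Sigma_M)$, take $A$ as in Remark \ref{rem:bead}, and let $\pi:N_E\to N_A$ be the projection. On $\Sigma_M$, the minimum over $B_i$ is attained on $A_i$. Since $A_i$ contains the joints of $B_i$, the same holds on $Y$. Thus on both fans the minimum over $E$ equals the minimum over $A$. By the projection formula \cite{AR}, the degree of each fan is the weight of its pushforward to the $(r-1)$-dimensional space $N_A\otimes\RR$.

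Now $\pi\theta=\theta_A\pi$, where $\theta_A$ is the automorphism of $N_A$ given by the same formulas as $\theta$. So the two weights agree, and $Y$ has degree one. Its matroid $M^\theta$ is simple and connected, because $Y$ spans and has no lineality. Finally, $M^\theta$ has rank $r$ and $M^\theta[B_i]\cong M[B_i]$ by Remark \ref{rem:bead}, which gives (iii).
\end{proof}

\begin{example}\label{ex:basic}
If $J$ is a basis, then every element lies on a line through two joints. In this case $\theta$ fixes $v_e$ for $e\notin J$, and sends $v_a$ to the vector of the hyperplane spanned by $J\setminus\{a\}$. This is the \emph{Cremona map} of \cite{SW}, where it is shown that $M^\theta=M$.

If $E=E_1\cup E_2$ is as in Remark \ref{rem:neck} and $q\in E_1\setminus\{p\}$, take the joints $p,q$ and the beads $E_1,E_2$. Up to interchanging the names $p$ and $q$ in $E_1$, this flip detaches $E_2$ from $p$, attaches it at $q$, and is the identity on both factors. We call it a \emph{slide}.
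\end{example}

\section{A rigidity theorem}\label{sec:rigid}

Let $\varphi:\Sigma_M\to\Sigma_{M'}$ be an isomorphism, with $M$ and $M'$ simple. We use $\varphi$ to identify the two lattices. A point then has two systems of coordinates, $x_e$ for $e\in E$ and $x'_{e'}$ for $e'\in E'$, each defined up to a common constant.

\begin{definition}
A set $S\subseteq E$ is \emph{rigid} if there is an injection $s\mapsto s'$ from $S$ to $E'$ such that $x_s-x_t=x'_{s'}-x'_{t'}$ for all $s,t\in S$. The image of $S$ is also called rigid.
\end{definition}

For $|S|\ge2$ the injection is unique. Hence the union of two rigid sets with two common elements is rigid. The whole set $E$ is rigid if and only if $\varphi$ is induced by a matroid isomorphism.

\begin{theorem}\label{thm:rigid}
Let $S_1,\dots,S_m\subseteq E$ be such that every rigid circuit of $M$ is contained in some $S_i$. Then $\nu(S_1)+\dots+\nu(S_m)\ge\nu(E)$.
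\end{theorem}

\begin{proof}
We use induction on $|E|$ and distinguish two cases.

\smallskip
\noindent\emph{\underline{Case 1}: $M$ is not prime.}
Pass to the quotient by the lineality space. By Lemma \ref{lem:factor}, $\varphi$ induces an isomorphism $\Sigma_P\to\Sigma_{P'}$ for every piece $P$ of $M$, where $P'$ is a piece of $M'$. A circuit that is rigid for this isomorphism is rigid for $\varphi$. Since $|P|<|E|$, we obtain $\sum_i\nu(S_i\cap P)\ge\nu(P)$. Now sum over the pieces. We have $\sum_P\nu(P)=\nu(E)$, and $\sum_P\nu(S_i\cap P)\le\nu(S_i)$ by Remark \ref{rem:null}. This gives the claim.

\smallskip
\noindent\emph{\underline{Case 2}: $M$ is prime.}
Then $M'$ is prime too. For each $e'\in E'$ the vector $v_{e'}$ is a vertex, so
\[
v_{e'}=v_{F(e')}
\]
for a unique flacet $F(e')$ of $M$. Call $f\in E$ \emph{stable} if $F(f')=\{f\}$ for some $f'\in E'$.

\smallskip
\noindent\textbf{Claim 1.} \emph{All elements of $E$ lie in the same number $d$ of the sets $F(e')$, and $d\le|E|-2$.}

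\smallskip
\noindent\emph{Proof of Claim 1.}
The first statement follows from $\sum_{e'}v_{e'}=0$. The sets $E\setminus F(e')$ are nonempty, there are $|E|$ of them, and they cover each element $|E|-d$ times. If $d\ge|E|-1$, they are therefore singletons. Then $M$ has a coloop, which is impossible. \hfill$\square$

\smallskip
Claim 1 holds for any isomorphism between fans of prime matroids. We now apply it inside the tangent cone at a vertex.

\smallskip
\noindent\textbf{Claim 2.} \emph{Every $F(e')$ contains a stable element.}

\smallskip
\noindent\emph{Proof of Claim 2.}
Put $F:=F(e')$ and $v:=v_F=v_{e'}$. By induction on $|F|$, it suffices to assume $|F|\ge2$ and to find $f'\in E'$ with $F(f')\subsetneq F$.

Computing the tangent cone at $v$ modulo $v$ in both coordinate systems gives
\[
\Sigma_{M[F]}\times\Sigma_{M/F}=\Sigma_{M'/e'} .
\]
All three matroids are connected, and $M[F]$ has rank at least two. Choose a piece $P$ of $M[F]$. By Lemma \ref{lem:factor}, its factor coincides with the factor of a piece $P'$ of $M'/e'$.

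For $j\in P'$, let $Q_j$ be the branch of $M'/e'$ at $j$. The vertex $v_j$ of $\Sigma_{P'}$ corresponds to a flacet $G_j$ of $P$. Let $L_j$ be the union of the branches of $M[F]$ at the elements of $G_j$. This is a nonempty flat of $M$, properly contained in $F$. The vectors $v_{L_j}$ and $v_{Q_j}$ agree modulo $v$, so
\[
v_{L_j}=v_{Q_j}+t_jv_{e'}\qquad\text{with }t_j\in\ZZ .
\]
The left-hand side lies in $\Sigma_M=\Sigma_{M'}$. If $t_j<0$, the right-hand side has its unique minimum at $e'$, which is impossible because $e'$ lies in a circuit. Thus $t_j\ge0$ for all $j$.

By Claim 1, the sets $G_j$ cover each element of $P$ exactly $d_P$ times, where $d_P\le|P'|-2$. Hence $\sum_jv_{L_j}=d_Pv$. The sets $Q_j$ partition $E'\setminus\{e'\}$, so $\sum_jv_{Q_j}=-v$. It follows that
\[
\sum_{j\in P'}t_j=d_P+1<|P'|,
\]
and therefore $t_j=0$ for some $j$.

For this $j$, the vector $v_{Q_j}$ lies in $\Sigma_{M'}$. So $Q_j$ is a flat of $M'$ not containing $e'$, and it has the same rank in $M'$ as in $M'/e'$. Put $R:=(E'\setminus Q_j)\cup\{j\}$, which contains $e'$. Equation \eqref{eq:branch} for the matroid $M'/e'$ of rank $r-1$ now gives
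\[
\rk_{M'}(Q_j)+\rk_{M'}(R)=r+1 .
\]
Since $j$ is not a neck of $M'$, Remark \ref{rem:neck} forces $Q_j=\{j\}$. Thus $F(j)=L_j\subsetneq F$. \hfill$\square$

\smallskip
If $f$ is stable, with $v_f=v_{f'}$, then $\varphi$ descends to an isomorphism
\[
\varphi_f:\Sigma_{M\setminus f}\to\Sigma_{M'\setminus f'},
\]
to which the induction hypothesis applies. Sets that are rigid for $\varphi_f$ are rigid for $\varphi$.

\smallskip
\noindent\textbf{Claim 3.} \emph{Some stable element lies in a rigid circuit.}

\smallskip
\noindent\emph{Proof of Claim 3.}
Let $T':=\{e'\in E':|F(e')|\ge2\}$. If $T'$ is empty, then $E$ is rigid and all elements are stable. Otherwise some element of $E$ is not stable. Such an element lies in $F(e')$ only for $e'\in T'$, so $d\le|T'|$.

Take a stable element $f$, which exists by Claim 2. It lies in only $d-1$ of the sets $F(e')$ with $e'\in T'$. Choose one of these sets that avoids $f$, and a stable element $g$ in it. The set is connected and has at least two elements, so $g$ lies in a circuit avoiding $f$. Hence
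\[
\nu(E\setminus\{f,g\})<\nu(E\setminus\{f\}).
\]
By the induction hypothesis for $\varphi_f$, the single set $E\setminus\{f,g\}$ cannot contain all rigid circuits of $\varphi_f$. So one of them contains $g$. \hfill$\square$

\smallskip
Let $g$ be as in Claim 3. The induction hypothesis for $\varphi_g$ gives
\[
\sum_i\nu(S_i\setminus\{g\})\ge\nu(E\setminus\{g\})=\nu(E)-1 .
\]
Some $S_i$ contains a circuit through $g$, and for it $\nu(S_i)=\nu(S_i\setminus\{g\})+1$. The theorem follows.
\end{proof}

\section{Structure of isomorphisms}\label{sec:struct}

\subsection{Factorization into flips}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be simple connected matroids. A lattice isomorphism $\varphi:N_E\to N_{E'}$ maps $\Sigma_M$ onto $\Sigma_{M'}$ if and only if
\[
\varphi=\sigma\,\theta_k\cdots\theta_1\qquad(k\ge0),
\]
where $M_0=M$, each $\theta_i$ is a flip of $M_{i-1}$, $M_i=M_{i-1}^{\theta_i}$, and $\sigma$ is induced by a matroid isomorphism $M_k\to M'$.
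\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{lem:flip}. For necessity, suppose first that $M$ is prime and that $E$ is not rigid. We will find a flip $\theta$ of $M$ such that $E'$ has more rigid subsets for $\varphi\theta:\Sigma_{M^\theta}\to\Sigma_{M'}$ than for $\varphi$. Since $M^\theta$ is again prime, repeating this step proves the theorem for prime matroids.

Call the nonzero forms $x'_{s'}-x'_{t'}$ \emph{roots}, and view them as directed edges on $E'$. Let $\Gamma$ be the graph on $E$ in which $s$ and $t$ are adjacent when $x_s-x_t$ is a root. Rigid sets are cliques of $\Gamma$.

The graph $\Gamma$ is $2$-connected. Indeed, if deleting a vertex $p$ left it disconnected, we could write $E=E_1\cup E_2$ with $E_1\cap E_2=\{p\}$, neither set equal to $\{p\}$, and every clique inside $E_1$ or $E_2$. By Theorem \ref{thm:rigid} and Remark \ref{rem:neck}, $p$ would be a neck.

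\smallskip
\noindent\textbf{Claim 1.} \emph{Two vertices joined by three internally disjoint paths in $\Gamma$ are adjacent.}

\smallskip
\noindent\emph{Proof of Claim 1.}
Let $s,t$ be the two vertices. The edges of the three paths correspond to roots with the same linear dependencies. These roots form a graph on a subset of $E'$ with the same cycles as the union of the paths. Any two of its edges lie on a common cycle, and its cycle space has dimension two. So it is connected, has no vertex of degree one, and satisfies $\sum(\deg-2)=2$. Hence at most two of its vertices have degree at least three.

The form $x_s-x_t$ is a signed sum of the roots along each of the three paths. Every coordinate $x'_{e'}$ occurring in this form therefore has degree at least three in the graph. So the form involves only two such coordinates. Being primitive, it is a root. \hfill$\square$

\smallskip
\noindent\textbf{Claim 2.} \emph{If a clique $K$ is not rigid, there is an injection $s\mapsto s'$ with $x_s-x_t=x'_{t'}-x'_{s'}$ for all $s,t\in K$.}

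\smallskip
\noindent\emph{Proof of Claim 2.}
Fix $t\in K$. The difference of any two of the roots $x_s-x_t$ is a root, so any two of them share their head or their tail. If two share their head, a third cannot share its tail with either of them. Hence all share their tail, or all share their head. In one case $K$ is rigid, and in the other it is as claimed. \hfill$\square$

\smallskip
Take a maximal rigid set $S$. It has at least two elements and is not $E$. By $2$-connectivity there is a path with distinct ends in $S$ and with nonempty interior outside $S$. A shortest such path, closed by the edge between its ends, is a chordless cycle. This cycle is not a rigid triangle, by maximality of $S$. So one of the following two cases occurs.

\smallskip
\noindent\emph{\underline{Case 1}: $\Gamma$ has a triangle that is not rigid.}
Extend it to a maximal clique $J$. By Claim 2, no subset of $J$ with three or more elements is rigid.

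Let $D$ be a component of $\Gamma-J$, and suppose it has three neighbours in $J$. Then some $u\in D$ is joined to them by three paths through $D$ that meet only in $u$. Extending these paths by edges of $J$, we see from Claim 1 that $u$ is adjacent to every vertex of $J$. This contradicts maximality. So $D$ has exactly two neighbours in $J$.

Take $J$ as the set of joints, and each component together with its two neighbours as a bead. Let $\theta$ be given by the formulas of Definition \ref{def:flip}. It negates the coordinates in $J$. Thus the subset of $E'$ corresponding to $J$ under Claim 2 is rigid for $\varphi\theta$, but not for $\varphi$.

\smallskip
\noindent\emph{\underline{Case 2}: $\Gamma$ has a chordless cycle $c_0,\dots,c_{l-1},c_l=c_0$ with $l\ge4$.}
Put $\rho_i:=x_{c_{i+1}}-x_{c_i}$. The only linear dependency among these roots is that they sum to zero, so they form a directed cycle on $E'$. Let $\rho_j$ be the successor of $\rho_0$ in that cycle. Then $\rho_0+\rho_j$ is a root. Since $c_0c_2$ and $c_{l-1}c_1$ are not edges, we have $2\le j\le l-2$.

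By Claim 1, the neighbours on the cycle of any component of its complement are pairwise adjacent. They are therefore the two ends of one edge of the cycle. Take the joints $c_0,c_1,c_j$, which cut the cycle into three arcs. As beads take these arcs, each together with the components attached to its edges. With $\theta$ as in Definition \ref{def:flip},
\[
(\theta x)_{c_{j+1}}-(\theta x)_{c_1}=x_{c_{j+1}}-x_{c_j}-x_{c_0}+x_{c_1}=\rho_0+\rho_j .
\]
This form involves four distinct coordinates $x_e$. So the two ends of the root $\rho_0+\rho_j$ form a rigid pair for $\varphi\theta$, but not for $\varphi$.

\smallskip
In both cases, every rigid set with at least two elements lies in a bead or is a pair of joints. In particular, every rigid circuit lies in a bead. Theorem \ref{thm:rigid} shows that we have a necklace, so $\theta$ is a flip of $M$. By Remark \ref{rem:bead}, every rigid subset of $E'$ remains rigid, and we have exhibited a new one. This settles the prime case.

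\smallskip
Now let $M$ be simple and connected, of rank at least two. By Lemma \ref{lem:factor}, $\varphi$ is a product of isomorphisms $\Sigma_{P_i}\to\Sigma_{P'_i}$ between the fans of the pieces.

Every flip of a piece $P$ extends to $M$. For $f\in P$, add the branch $H_f$ to the bead containing $f$ if $f$ is not a joint, and take $H_f$ as a new bead otherwise. This is a necklace by Remark \ref{rem:null}, and its flip is the identity on all other factors. By the prime case, we may thus assume that $\varphi$ is induced on each factor by a matroid isomorphism $P_i\to P'_i$.

Choose $p_i\in P_i$, with images $p'_i\in P'_i$, and root the tree of pieces of $M$ at $P_1$. Going outwards from the root, slide each other piece, with all that hangs from it, to $p_1$. All pieces then share one element. Next, for each $i$, slide the union of the other pieces along $P_i$ to $p_i$. The result is the parallel connection of all the $P_i$ at the points $p_i$.

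Do the same for $M'$ and the points $p'_i$. The isomorphisms of the pieces now glue to a matroid isomorphism inducing $\varphi$. Finally, the inverse of a flip is a flip by Lemma \ref{lem:flip}, and relabellings can be moved to the end of a composition.
\end{proof}

\begin{remark}
If $M$ is simple with $c$ components, then $\Sigma_M$ is the product of $\RR^{c-1}$ and the fans of the pieces. So two simple matroids have isomorphic Bergman fans if and only if they have equally many components, and their pieces can be matched up to flips and isomorphisms.
\end{remark}

\subsection{Consequences}

We first note which flips of a prime matroid are trivial. If $|J|=1$, the flip is the identity. If $|J|\ge2$, a bead with one joint contains nothing else, since that joint would otherwise be a neck. For $|J|=2$ the flip is therefore just the transposition of the joints.

\begin{corollary}\label{cor:cremona}
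Let $M$ be prime of rank $r$. Suppose that $E$ is not the union of two proper flats $F,G$ with $\rk(F\cap G)=2$ and $\rk(F)+\rk(G)=r+2$. Then $\Sigma_M$ determines $M$ among simple matroids, and its automorphism group is generated by Cremona maps and automorphisms of $M$.
\end{corollary}

\begin{proof}
Consider a necklace with $|J|\ge3$. If some bead $B$ has rank at least three, the closures of $B$ and $(E\setminus B)\cup J$ form a forbidden pair, by Remark \ref{rem:bead}. So all beads have rank at most two, and $J$ is a basis. Thus every flip is a relabelling or a Cremona map. Now apply Theorem \ref{thm:main} and Example \ref{ex:basic}.
\end{proof}

The hypothesis holds for all prime matroids of rank three, where we recover the theorem of \cite{SW}. It also holds in every rank for vertically $4$-connected prime matroids.

\begin{corollary}\label{cor:lpm}
Let $M$ be a simple connected matroid with no minor isomorphic to $M(K_4)$ or to the whirl $\mathcal W^3$, for instance a lattice path matroid. Then every isomorphism $\Sigma_M\to\Sigma_{M'}$ is a product of matroid isomorphisms between pieces. In particular, the Bergman fan of such a lattice path matroid records exactly the multiset of pieces between its land necks.
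\end{corollary}

\begin{proof}
Lattice path matroids have neither minor \cite{Bo}. It suffices to show that a prime matroid with a necklace having $|J|\ge3$ has one of these minors.

Join two joints by an edge if some bead contains a circuit through both. Suppose this graph is a forest. Then for some $p\in J$, the set $J\setminus\{p\}$ splits into two nonempty parts with no edge between them. Distribute the components of the matroids $M[B_i]$ accordingly. By Remarks \ref{rem:null} and \ref{rem:neck}, $p$ is a neck, a contradiction.

So the graph has a cycle $a_1,\dots,a_k$ with $k\ge3$, and its edges come from circuits in distinct beads. In each circuit, contract all but one of the elements outside $J$. The contracted elements together with $J$ are independent, by Remark \ref{rem:bead}. We obtain a minor with basis $a_1,\dots,a_k$ and a third point on each line $a_ia_{i+1}$. This is a wheel or a whirl of rank $k$, which has one of the two minors.
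\end{proof}

We turn to arrangements over an algebraically closed field $K$. Let $X\subseteq\mathbb P^{r-1}$ be the complement of an arrangement whose matroid $M$ is simple and connected of rank $r$. The defining linear forms $\ell_e$ embed $X$ in the torus $(K^*)^E/K^*$. A necklace of $M$ defines the monomial map
\[
\ell_a\mapsto\frac1{\ell_a}\quad(a\in J),\qquad
\ell_e\mapsto\frac{\ell_e}{\ell_a\ell_b}\quad(e\in B_i\setminus J,\ B_i\cap J=\{a,b\}),
\]
which we also call a flip.

\begin{corollary}\label{cor:arr}
A flip maps $X$ isomorphically onto the complement of an arrangement with matroid $M^\theta$. Every isomorphism of varieties between two such complements is a composition of flips and a projective linear map.
\end{corollary}

\begin{proof}
The linear relations among the forms in $B_i$ make up a space of dimension $\nu(B_i)$. The sum of these spaces is direct, because $J$ is independent. By Remark \ref{rem:bead} it is the space of all relations. On each bead, the flip interchanges the joints and multiplies all coordinates by one monomial, so it turns these relations into linear relations. The image of $X$ is therefore the intersection of the torus with a linear space, and its tropicalization is $\theta(\Sigma_M)$.

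Every unit on $X$ is a constant times a Laurent monomial of degree zero in the $\ell_e$. Hence an isomorphism $X\to X'$ extends to the ambient tori and induces an isomorphism $\Sigma_M\to\Sigma_{M'}$. Apply the flips provided by Theorem \ref{thm:main}. The remaining isomorphism sends ratios of defining forms to constant multiples of such ratios, so it is linear.
\end{proof}

In the last two examples, the arrangement of a graph has one form $z_i-z_j$ for each edge $ij$, with $z_0=0$. In both examples the graphs are $2$-connected and no two adjacent vertices form a cut, so their matroids are prime.

\begin{example}
Let $r\ge4$. In the complete graph on $\{0,1,2,3\}$, replace the edge $12$ by a path of length $r-2$. The matroid has rank $r$ and nullity three. A Cremona map would require three triangles, one for each element outside the basis, but the graph has only two.

Nevertheless, $z_3\mapsto z_1z_2/z_3$ is an automorphism of the complement, since
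\[
\frac{z_1z_2}{z_3}-z_1=\frac{z_1(z_2-z_3)}{z_3},\qquad
\frac{z_1z_2}{z_3}-z_2=\frac{z_2(z_1-z_3)}{z_3}.
\]
If $\ell$ is the form of an edge of the path, this map sends $z_3/\ell$ to $z_1z_2/(z_3\ell)$, which is not a ratio of two forms. So in every rank $r\ge4$ there is a prime matroid for which Cremona maps and matroid automorphisms do not generate the automorphism group of the fan.
\end{example}

\begin{example}
Take the wheel with hub $0$ and rim $1,2,3,4$. Subdivide the edge $41$ once, and subdivide the edge $12$ by a vertex $5$. The substitution
\[
z_2\mapsto z_1z_3/z_2,\qquad z_5\mapsto z_5z_3/z_2
\]
identifies the complement with that of the wheel in which $41$ and $23$ are subdivided instead. The two triangles of the first graph share an edge, while those of the second do not. Thus non-isomorphic prime matroids can have isomorphic Bergman fans, and even isomorphic arrangement complements.
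\end{example}

\end{document}
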